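# A short proof of the sharp lifespan estimates for Nakao's problem in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of W. Chen's sharp lifespan estimates for the one-dimensional system coupling a damped wave equation to a wave equation. The lower bound comes from one explicit barrier. The upper bound comes from one cutoff function used at two widths. No representation formula or asymptotic expansion for the damped wave equation is needed, and no iteration or ODE blow-up lemma. The method also removes the sign conditions on the data of the undamped component.

## 1. Introduction

Let $p,q>1$ and $L=\partial_t^2-\partial_x^2+\partial_t$. Nakao's problem on the line is

$$
Lu=|v|^p,\qquad v_{tt}-v_{xx}=|u|^q,\qquad (u,u_t,v,v_t)|_{t=0}=\varepsilon(u_0,u_1,v_0,v_1). \tag{1}
$$

The data $(u_0,u_1),(v_0,v_1)\in H^1(\mathbb R)\times L^2(\mathbb R)$ are real, fixed, and supported in $[-R,R]$. Let $T_\varepsilon$ be the lifespan of the maximal mild solution, with $u,v\in C([0,T_\varepsilon);H^1)\cap C^1([0,T_\varepsilon);L^2)$. Put

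$$
M_u=\int(u_0+u_1)\,dx,\qquad M_v=\int v_1\,dx,
$$

$$
\kappa=\frac{q+2}{pq-1},\qquad \kappa_0=\kappa-\frac1p=\frac{2p+1}{p(pq-1)},\qquad \kappa_D=\frac{3-q}{2q}+\frac{\kappa}{q},
$$

and

$$
\gamma=\begin{cases}\max\{\kappa,\kappa_D\}&\text{if }M_v\neq0,\\ \max\{\kappa_0,\kappa_D\}&\text{if }M_v=0.\end{cases}
$$

Throughout, $c,C>0$ depend only on $p,q,R$ and $(u_0,u_1,v_0,v_1)$.

**Theorem.** *For all $p,q>1$ and all sufficiently small $\varepsilon>0$:*

*(a) $T_\varepsilon\ge c\,\varepsilon^{-1/\gamma}$.*

*(b) If $M_u>0$, $M_v\ge0$ and $(v_0,v_1)\not\equiv(0,0)$, then $T_\varepsilon\le C\varepsilon^{-1/\gamma}$.*

### Previous results

Blow-up for (1) was proved by Wakasugi [11], Chen and Reissig [2], and Kita and Kusaba [6]. The last two papers give upper lifespan bounds, which are not sharp for all $(p,q)$.

The sharp estimates are due to Chen [1, Theorems 2.1 and 2.2]. He proved the Theorem above with the extra hypothesis $\int v_0\ge0$ in (b) when $M_v=0$. He also states the lower bound with exponent $\max\{\kappa,\kappa_D\}$ for arbitrary $M_v$, which follows from (a) because $\kappa_0<\kappa$. To my knowledge, his is the only previous proof. The later work of Georgiev and Kita [4] determines the critical curve in three dimensions and, like [1], uses the Bessel-function representation of the damped propagator.

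### What is new

The main contribution is a simpler proof. It uses no result of [1], and it replaces the steps of that paper as follows.

| Step | In [1] | Here |
|---|---|---|
| Upper bounds for $u$ | Bessel kernel estimates and a travelling-source estimate (Lemmas 3.1, 3.3) | One barrier, checked by differentiation |
| Existence time | Two weighted integral inequalities, with $q<3$ and $q\ge3$ treated separately | One bootstrap for $\iint\lvert u\rvert^q$ |
| Diffusive lower bound for $u$ | Pointwise heat asymptotics of the Bessel kernel (Lemma 3.2) | Inequality (8) with width $\sqrt T$ |
| Blow-up | Rescaling, monotone iteration and blow-up of an ODE system (Lemma 4.1) | Inequality (8) with width $3T$, and Hölder's inequality |

The result is also stronger. The hypothesis $\int v_0\ge0$ is never needed. Section 5, which is not needed for the Theorem, shows that $M_v\ge0$ can be dropped as well.

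### Sources of the ideas

The test function method is due to Mitidieri and Pohozaev [7] and, for damped waves, Zhang [13]. It was applied to (1) in [6, 11]. Playing its upper bounds against lower bounds for the same integrals is the strategy of [5] and [4].

Comparison principles for one-dimensional hyperbolic equations are classical [9, 12]. Fujiwara and Georgiev [3] used supersolutions for a damped wave equation with absorption. The function $H$ below is an explicit version of the travelling solution in [1, Lemma 3.3].

## 2. Preliminaries

We use the standard local existence theorem ([10]; [8, Chapter 6, Theorem 1.4]): if the generator of a $C_0$-semigroup is perturbed by a map that is Lipschitz on bounded sets, then there is a unique maximal mild solution, and its norm tends to infinity if its lifespan is finite. This applies to (1) in $(H^1\times L^2)^2$ because $H^1\subset L^\infty$.

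The functions $u,v$ are continuous and solve (1) in distributions. By finite propagation speed for the linear equations, the Picard iterates, and hence $u$ and $v$, vanish outside

$$
\Gamma=\{(t,x):t\ge0,\ |x|\le t+R\}.
$$

For $T\ge1$, the part of $\Gamma$ with $t\le 2T$ has area at most $CT^2$.

Denote the free wave with data $(f_0,f_1)$ by

$$
W[f_0,f_1](t,x)=\frac{f_0(x+t)+f_0(x-t)}2+\frac12\int_{x-t}^{x+t}f_1(y)\,dy,
$$

and set

$$
v^0=W[v_0,v_1],\qquad S=\{(t,x):\big||x|-t\big|\le R\},\qquad J(t)=\int_0^t\!\!\int_{\mathbb R}|u|^q .
$$

The function $v^0$ is bounded, vanishes outside $\Gamma$, and equals $M_v/2$ for $|x|<t-R$. Together with d'Alembert's formula, this gives

$$
|v^0|\le \tfrac12|M_v|+C\mathbf 1_S,\qquad |v(t,x)-\varepsilon v^0(t,x)|\le\tfrac12J(t). \tag{2}
$$

Moreover,

$$
T_\varepsilon<\infty\quad\Longrightarrow\quad J\text{ is unbounded on }[0,T_\varepsilon). \tag{3}
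$$

Indeed, if $T_\varepsilon<\infty$ and $J$ is bounded, then $v$ is bounded by (2) and has bounded support. So $|v|^p$ is bounded in $L^2$, and Duhamel's formula bounds $(u,u_t)$ in $H^1\times L^2$. Then $|u|^q$ is bounded in $L^2$, so $(v,v_t)$ is bounded in $H^1\times L^2$ too. This contradicts the local existence theorem.

## 3. The lower bound

Write $s=t+6$, and let $g=s^{-1/2}e^{-x^2/(4s)}$, so that $g_t=g_{xx}$.

**Lemma.** *Let $t_*<T_\varepsilon$ and $a,b\ge0$. If $|v|^p\le a+b\mathbf 1_S$ on $[0,t_*]\times\mathbb R$, then on the same set*

$$
|u|\le C(\varepsilon g+at+b).
$$

*Proof.* **The barrier.** With $y=x^2/(4s)$, we have

$$
g_t=\frac{y-\frac12}{s}\,g\ge-\frac{g}{2s},\qquad g_{tt}=\frac{(y-\frac32)^2-\frac32}{s^2}\,g\ge-\frac{3g}{2s^2}.
$$

Let $G=hg$, where $h=1-3/s\in[\frac12,1)$. Since $s\ge6$,

$$
LG=hg_{tt}+2h'g_t+(h'+h'')g\ \ge\ \Big(-\frac32-\frac3s+3-\frac6s\Big)\frac g{s^2}\ \ge\ 0 .
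$$

Also $G>0$ and $G_t+G/2\ge h(g_t+g/2)>0$.

Next let $H=\arctan(t+x)+\arctan(t-x)$. Then $H(0,x)=0$ and

$$
LH=H_t=\frac1{1+(t+x)^2}+\frac1{1+(t-x)^2}\ge\frac{\mathbf 1_S}{1+R^2}.
$$

In particular $0\le H\le\pi$. Finally, $Lt=1$. So for every $K>0$ the function

$$
B=K\varepsilon G+at+(1+R^2)\,bH
$$

satisfies $B\ge0$ and $LB\ge|Lu|$. It remains to show that $|u|\le B$ for a suitable constant $K$.

**Comparison.** Fix a sign and put $z=e^{t/2}(B\pm u)$. Then

$$
z_{tt}-z_{xx}=\tfrac14z+e^{t/2}L(B\pm u)\ge\tfrac14z .
$$

With $z^0=W[z(0),z_t(0)]$, d'Alembert's formula gives

$$
z(t,x)\ge z^0(t,x)+\frac18\int_0^t\!\!\int_{|\xi-x|\le t-\sigma}z(\sigma,\xi)\,d\xi\,d\sigma . \tag{4}
$$

We check the contribution of each term to $z^0$.

- The terms containing $t$ and $H$ have nonnegative data, so they contribute nonnegatively.
- The term $\pm u$ contributes $\pm\varepsilon W[u_0,u_1+u_0/2]$. This is at most $C\varepsilon$ in absolute value and vanishes outside $\Gamma$.
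- The term $K\varepsilon G$ contributes $K\varepsilon W[G(0),G_t(0)+G(0)/2]$. Both data are positive and continuous. If $(t,x)\in\Gamma$, then $[x-t,x+t]$ either contains $[-R,R]$ or has an endpoint in it. So this contribution is positive everywhere and at least $cK\varepsilon$ on $\Gamma$.

Hence $z^0\ge0$ for some $K$ depending only on $R,u_0,u_1$.

The function $m(t)=\sup_x\max\{-z(t,x),0\}$ is bounded on $[0,t_*]$, because $B\ge0$ and $u$ is bounded. By (4),

$$
m(t)\le\frac14\int_0^t(t-\sigma)m(\sigma)\,d\sigma .
$$

Gronwall's inequality gives $m=0$, that is, $B\pm u\ge0$. ∎

**Proof of (a).** Let $0<\varepsilon\le\eta\le1$, where $\eta$ will be fixed below. Until then, constants do not depend on $\eta$. Define $T\ge1$ and $\delta$ by

$$
\varepsilon=\eta T^{-\gamma},\qquad \delta=\eta T^{-\kappa}.
$$

We claim that

$$
\varepsilon|M_v|\le C\delta,\qquad \varepsilon^p\le\delta^pT,\qquad \varepsilon^q\int_0^T\!\!\int_{\mathbb R}g^q\le C\eta^{q-1}\delta . \tag{5}
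$$

The first inequality holds because $\gamma\ge\kappa$ when $M_v\ne0$. The second holds because $\gamma\ge\kappa-1/p$.

For the third, put $\theta=q\gamma-\kappa$. From $\gamma\ge\kappa_D$ and $\gamma\ge\kappa_0$ we get

$$
\theta\ge\max\Big\{\frac{3-q}2,\ \frac{q-2+q/p}{pq-1}\Big\}>0 .
$$

Thus $\int g^q\,dx=Cs^{(1-q)/2}\le Cs^{\theta-1}$. The left side of the third inequality is therefore at most $C\varepsilon^qT^\theta=C\eta^{q-1}\delta$, which proves (5).

Now suppose that $t_*\le T$, $t_*<T_\varepsilon$ and $J(t_*)\le\delta$. By (2) and (5), we have $|v|^p\le C\delta^p(1+T\mathbf 1_S)$ for $t\le t_*$. The Lemma gives $|u|\le C(\varepsilon g+\delta^pT)$ there. Integrate the $q$-th power over $\Gamma\cap\{t\le t_*\}$, and use (5) and $\delta^{pq-1}T^{q+2}=\eta^{pq-1}\le\eta^{q-1}$. The result is

$$
J(t_*)\le C\eta^{q-1}\delta+C\delta^{pq}T^{q+2}\le C_1\eta^{q-1}\delta . \tag{6}
$$

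Fix $\eta$ so that $C_1\eta^{q-1}\le\frac12$. Then $J$ never takes the value $\delta$ on $[0,T]\cap[0,T_\varepsilon)$. Since $J$ is continuous and $J(0)=0$, it stays below $\delta$ there. By (3),

$$
T_\varepsilon>T=(\eta/\varepsilon)^{1/\gamma}.\qquad∎
$$

## 4. The upper bound

Choose a smooth $\zeta:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\chi=\zeta^k$, where the integer $k$ satisfies $k-2\ge k/\min\{p,q\}$. Then

$$
|\chi'|+|\chi''|\le C\zeta^{k-2}\le C\min\{\chi^{1/p},\chi^{1/q}\}.
$$

**Proof of (b).** Let $T_0=(1+R)^2$, and take any $T\ge T_0$ with $2T<T_\varepsilon$. We show that $\varepsilon\le CT^{-\gamma}$. This gives $T_\varepsilon\le2\max\{T_0,(C/\varepsilon)^{1/\gamma}\}$, and hence (b).

Write $\iint$ for integration over $[0,2T]\times\mathbb R$, and set

$$
X=\iint|u|^q\chi(t/T),\qquad Y=\iint|v|^p\chi(t/T).
$$

Test the equation for $v$ against $\chi(t/T)$, which is allowed because $v$ vanishes outside $\Gamma$. Hölder's inequality on a set of area at most $CT^2$ gives

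$$
\varepsilon M_v+X=T^{-2}\iint v\,\chi''(t/T)\le C\,(T^{-2}Y)^{1/p}. \tag{7}
$$

Test the equation for $u$ against $\varphi=\chi(t/T)\chi(x/\rho)$, with a width $\rho\ge\sqrt T$. At $t=0$ we have $\varphi=1$ and $\varphi_t=0$ on $[-R,R]$. Also $|\varphi_{tt}-\varphi_{xx}-\varphi_t|\le CT^{-1}\varphi^{1/q}$, and the support of $\varphi$ has area at most $CT\rho$. Hölder's inequality gives

$$
\varepsilon M_u+\iint|v|^p\varphi=\iint u\,(\varphi_{tt}-\varphi_{xx}-\varphi_t)\le C\Big(\frac{\rho^{\,q-1}X}{T}\Big)^{1/q}. \tag{8}
$$

For $\rho=3T$, the integral on the left equals $Y$. Since $M_u>0$, the choices $\rho=3T$ and $\rho=\sqrt T$ give, respectively,

$$
Y^q\le CT^{q-2}X,\qquad \varepsilon^q\le CT^{(q-3)/2}X. \tag{9}
$$

Since $M_v\ge0$, (7) and the first inequality in (9) give

$$
(\varepsilon M_v+X)^{pq}\le C(T^{-2}Y)^q\le CT^{-q-2}(\varepsilon M_v+X).
$$

Because $(pq-1)\kappa=q+2$, it follows that

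$$
\varepsilon M_v+X\le CT^{-\kappa},\qquad Y\le CT^{2-p\kappa}. \tag{10}
$$

The three exponents can now be read off.

- In all cases, (10) and the second inequality in (9) give $\varepsilon\le CT^{-\kappa_D}$.

- If $M_v>0$, then (10) gives $\varepsilon\le CT^{-\kappa}$.

- If $M_v=0$, then $v^0=f_+(x+t)+f_-(x-t)$, where $f_\pm(x)=\frac12\big(v_0(x)\pm\int_{-\infty}^xv_1\big)$. These profiles are supported in $[-R,R]$ and are not both zero. So $\int|v^0(t,x)|^p\,dx$ is a positive constant for $t\ge R$. Using $T\ge2R$, then (2) with $J(T)\le X$, and then (10), we get
$$
c\,\varepsilon^pT\le\int_0^T\!\!\int_{|x|\le t+R}|\varepsilon v^0|^p\le C(Y+T^2X^p)\le CT^{2-p\kappa}.
$$
Thus $\varepsilon\le CT^{-\kappa_0}$.

Together these give $\varepsilon\le CT^{-\gamma}$. The Theorem is proved. ∎

## 5. A complement: negative $M_v$

The same inequalities settle a case in which [1] gives no upper bound.

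**Proposition.** *If $M_u>0$ and $M_v<0$, then $T_\varepsilon\le C\varepsilon^{-1/\gamma}$ for all sufficiently small $\varepsilon$.*

*Proof.* In the proof of (a), fix $\eta$ so small that also $C_1\eta^{q-1}\le|M_v|/2$. Put $\tau=(\eta/\varepsilon)^{1/\gamma}$. Then $\tau<T_\varepsilon$, and (6) gives

$$
J(\tau)\le\tfrac12|M_v|\,\eta\tau^{-\kappa}. \tag{11}
$$

Let $A\ge1$, and let $\varepsilon$ be so small that $\tau\ge\max\{A,T_0\}$. We show that $2A\tau<T_\varepsilon$ forces $A\le C$, with $C$ independent of $A$ and $\varepsilon$. Fixing a larger $A$ then proves the Proposition.

So assume $2A\tau<T_\varepsilon$ and take $T=A\tau$. Inequalities (7)–(9) do not depend on the sign of $M_v$. Either $X\le2\varepsilon|M_v|$, or $X/2\le\varepsilon M_v+X$, in which case $X\le CT^{-\kappa}$ as in (10). Since $\gamma\ge\kappa$, both alternatives give $X\le C\tau^{-\kappa}$.

Suppose first that $\gamma>\kappa$. Then $\gamma=\kappa_D>\kappa$, which forces $q<3$. By (9),

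$$
\eta^q\tau^{-q\kappa_D}=\varepsilon^q\le CA^{(q-3)/2}\tau^{-q\kappa_D},
$$

so $A\le C$.

Suppose now that $\gamma=\kappa$, so that $\varepsilon=\eta\tau^{-\kappa}$. By (2) and (11), $|v|\ge\varepsilon|M_v|/4$ on the triangle $\{|x|<t-R,\ t\le\tau\}$, whose area is at least $\tau^2/4$. Apply (8) with $\rho=\tau\ge\sqrt T$. Since $\varphi=1$ on this triangle,

$$
\eta^{pq}\tau^{q-2-\kappa}=(\varepsilon^p\tau^2)^q\le C\,\frac{\tau^{q-1}X}{T}\le \frac CA\,\tau^{q-2-\kappa}.
$$

Again $A\le C$. ∎

Consequently $c\,\varepsilon^{-1/\gamma}\le T_\varepsilon\le C\varepsilon^{-1/\gamma}$ for small $\varepsilon$ whenever $M_u>0$ and $(v_0,v_1)\not\equiv(0,0)$.
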